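\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ps}{\mathfrak P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The free convex Positivstellensatz]
{A short proof of the free convex Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton, Klep and McCullough proved that a noncommutative matrix
polynomial $p$ is positive semidefinite wherever a monic concave
polynomial $q$ is, if and only if
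\[
 p=\sum_i f_i^*f_i+\sum_j h_j^*qh_j,
\]
with $f_i,h_j$ of about half the degree of $p$. We give a short
self-contained proof, with the same degree bounds, that treats linear and
concave $q$ together. It needs no closedness theorem for the quadratic
module, no perturbation of the separating functional, and no
linearization of $q$. The original statement also asserts that the terms
$f_i^*f_i$ can be dropped on a bounded domain. We prove this for linear
$q$, show that it fails for $q=1-x^2$, and determine the concave $q$ for
which it holds.
\end{abstract}

\maketitle

\section{Introduction}

In a free algebra, positivity of a polynomial can often be explained by
an identity of the smallest conceivable degree. The first instance is the
theorem of Helton \cite{Hel} and McCullough \cite{McC} that a polynomial
which is positive semidefinite at all tuples of matrices is a sum of
squares. The convex Positivstellensatz of Helton, Klep and McCullough
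\cite{HKM} extends this to positivity under a concave constraint. Unlike
Putinar's theorem \cite{Put} and its free counterpart \cite{HM}, it asks
for neither strict positivity nor a bounded domain.

The theorem has since been carried over to operator pencils \cite{Zal},
to hereditary polynomials \cite{AHKM}, and to polynomials and rational
functions with operator coefficients \cite{JKM,JKV}. These papers share
the plan of \cite{HKM}, seen in its simplest form in \cite{MP}: prove that
a cone of weighted squares is closed, separate $p$ from it, and apply a
Gelfand--Naimark--Segal (GNS) construction. They concern linear
constraints. In \cite{HKM}, a concave constraint is first converted into a
linear one by means of a structure theorem resting on \cite{HM0} and
\cite{McC}.

The proof given here keeps one separation and the truncated GNS
construction of \cite{HKM}, and replaces the other steps by two
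observations. First, since $q(0)=I$, the \emph{lowest} order terms of a
weighted sum of squares cannot cancel. A single separation therefore gives
a functional that is already \emph{strictly} positive. Second, the GNS
tuple in degree $d$ is a compression of the one in degree $d+1$, so
Jensen's inequality deals with a concave constraint directly. The same
inequality shows in a few lines that $\deg(q)\le2$. Apart from linear
algebra, we use only two textbook facts about Euclidean space: the convex
hull of a compact set is compact, and the point $z$ of least norm in a
compact convex set $C$ satisfies $(c\,|\,z)\ge(z\,|\,z)$ for all $c\in C$.

We now fix notation, largely that of \cite{HKM}, and state the theorem.

\subsection{NC polynomials and their evaluations}
Let $\R^{m\times\nu}\ax$ be the space of finite sums $p=\sum_w p_w w$,
where $w$ runs over the words in noncommuting letters $x_1,\dots,x_g$ and
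$p_w\in\R^{m\times\nu}$. We write $|w|$ for the length of $w$, and
$\R^{m\times\nu}\ax_k$ for the polynomials of degree at most $k$. For
$k=-1$ this space is $\{0\}$. The \df{involution} is
$p^*=\sum_w p_w^*w^*$, where $p_w^*$ is the transpose of $p_w$ and $w^*$
is $w$ read backwards. Call $p$ \df{symmetric} if $p^*=p$.

Let $\bbS_n^g$ be the set of $g$-tuples of real symmetric $n\times n$
matrices. The value of $p$ at $X\in\bbS_n^g$ is
$p(X)=\sum_w p_w\otimes w(X)$. By choosing an orthonormal basis, we regard
a tuple of symmetric operators on an $n$-dimensional real Hilbert space
$\cH$ as an element of $\bbS_n^g$. Then $p(X)$ maps $\cH^\nu$ to $\cH^m$.

\subsection{Pencils and concavity}
A symmetric $q\in\R^{\ell\times\ell}\ax$ is \df{monic} if $q(0)=I$, and
\df{concave} if
\[
 q\big(tX+(1-t)Y\big)\succeq t\,q(X)+(1-t)\,q(Y)
\]
for all $n$, all $X,Y\in\bbS_n^g$ and all $t\in[0,1]$. A \df{monic linear
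pencil} $I-\sum_jA_jx_j$, with $A_j$ symmetric, has both properties.

\subsection{The Positivstellensatz}
To a symmetric $q\in\R^{\ell\times\ell}\ax$ we attach the set
\[
 \ps_q=\bigcup_{n\ge1}\{X\in\bbS_n^g\mid q(X)\succeq0\}
\]
and, for $\alpha\ge-1$ and $\beta\ge0$, the \df{truncated quadratic
module} $M^\nu_{\alpha,\beta}(q)$. It consists of the finite sums
\[
 \sum_i f_i^*f_i+\sum_j h_j^*qh_j,\qquad
 f_i\in\R^{1\times\nu}\ax_\alpha,\quad h_j\in\R^{\ell\times\nu}\ax_\beta .
\]
Allowing the $f_i$ to have several rows gives the same cone. We write
$\mathring M^\nu_\beta(q)=M^\nu_{-1,\beta}(q)$ for the cone with no
unweighted squares.

\begin{thm}[Helton--Klep--McCullough {\cite[Theorem 1.1]{HKM}}]
\label{thm:main}
Let $q\in\R^{\ell\times\ell}\ax$ and $p\in\R^{\nu\times\nu}\ax_{2d+1}$ be
symmetric, where $d\ge0$. The condition
\[
 p(X)\succeq0\quad\text{for all }X\in\ps_q
\]
is equivalent to
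\begin{enumerate}[\rm(1)]
\item $p\in M^\nu_{d+1,d}(q)$, if $q$ is monic and concave;
\item $p\in M^\nu_{d,d}(q)$, if $q$ is a monic linear pencil;
\item $p\in\mathring M^\nu_d(q)$, if $q$ is a monic linear pencil and
$\ps_q$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
Members of these cones are plainly positive semidefinite on $\ps_q$. The
converse is proved in Subsection \ref{subsec:proof} for (1) and (2), and
in Subsection \ref{subsec:bounded} for (3).
\end{proof}

The statement in \cite{HKM} (we refer throughout to the arXiv version)
has one more clause: if $\ps_q$ is bounded, then the cone in (1) may be
replaced by $\mathring M^\nu_{d+1}(q)$. We have left this clause out
because it is false.

\begin{ex}\label{ex:false}
Let $g=1$ and $q=1-x^2$. This polynomial is monic and concave, and $\ps_q$
consists of the symmetric contractions, so it is bounded. Every sum
$\sum_jh_j^*qh_j$ vanishes at $x=1$. Hence the positive polynomial $p=1$
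lies in no $\mathring M^1_k(q)$.
\end{ex}

\subsection{Guide to the paper}
Section \ref{sec:prelim} contains two lemmas on concave polynomials and
the GNS construction. Section \ref{sec:proof} contains the separation
argument and finishes the proof. For linear pencils only Lemmas
\ref{lem:gns} and \ref{lem:sep} are needed. Section \ref{sec:app}, which
plays no part in the proof, determines the $q$ for which the omitted
clause is true.

\section{Preliminaries}\label{sec:prelim}

\subsection{Concave polynomials}
Let $Y$ be a tuple of symmetric operators on a finite-dimensional Hilbert
space, and let $P$ be the orthogonal projection onto a subspace $\cK$. The
\df{compression} of $Y$ to $\cK$ is the tuple $X_j=PY_j|_\cK$. The
following form of Jensen's inequality and its proof are classical; see
Davis \cite{Dav} and Hansen--Pedersen \cite{HP}.

\begin{lem}\label{lem:jensen}
If $q\in\R^{\ell\times\ell}\ax$ is concave and $X$ is the compression of
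$Y$ to $\cK$, then
\[
 \langle q(X)h,h\rangle\ge\langle q(Y)h,h\rangle
 \quad\text{for all }h\in\cK^\ell .
\]
\end{lem}

\begin{proof}
Let $U$ be the reflection $2P-I$. Then $\frac12(Y+UYU)=X\oplus Z$, where
$Z$ is the compression of $Y$ to $\cK^\perp$. By concavity,
\[
 q(X\oplus Z)\succeq
 \tfrac12\,q(Y)+\tfrac12\,(I\otimes U)\,q(Y)\,(I\otimes U).
\]
Evaluate both quadratic forms at $h$, which is fixed by $I\otimes U$.
\end{proof}

For scalar $q$ the next lemma is due to Helton and McCullough \cite{HM0}.
A proof through L\"owner's theorem, covering matrix coefficients, is in
\cite{HPTV}. We deduce it from Lemma \ref{lem:jensen}, using a symmetric
version of the staircase matrices familiar from the theory of polynomial
identities.

\begin{lem}\label{lem:two}
A concave $q\in\R^{\ell\times\ell}\ax$ has degree at most two.
\end{lem}

\begin{proof}
Suppose $m=\deg(q)\ge3$, and choose $w=x_{i_1}\cdots x_{i_m}$ with
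$q_w\ne0$. In the path with vertices $0,1,\dots,m$, label the edge
$\{k-1,k\}$ by $x_{i_k}$. Let $Y_j$ be the adjacency matrix of the edges
labelled $x_j$. For a word $u$, the entry $u(Y)_{ab}$ counts the walks
from $a$ to $b$ that spell $u$. Let $X$ be the compression of $Y$ obtained
by deleting the row and column of the vertex $1$. Then $u(X)_{ab}$ counts
those walks that avoid $1$. By Lemma \ref{lem:jensen}, the matrix with
blocks
\[
 D_{ab}=\sum_{|u|\le m}\big(u(X)_{ab}-u(Y)_{ab}\big)\,q_u
 \qquad(a,b\ne1)
\]
is positive semidefinite. Only walks of length at most $m$ that visit $1$
contribute to it. There is no such walk from $m$ to $m$, since
$2(m-1)>m$. There is exactly one from $0$ to $m$, and it spells $w$. Thus
$D_{mm}=0$ while $D_{0m}=-q_w\ne0$, which is impossible in a positive
semidefinite matrix.
\end{proof}

\subsection{The truncated GNS construction}\label{subsec:gns}
What follows is the construction of \cite[Proposition 2.5]{HKM} (see also
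\cite{McC}), with the operators defined directly by their bilinear forms.

Put $\cH_k=\R^{1\times\nu}\ax_k$. Viewing a matrix as the list of its
rows, we identify $\R^{m\times\nu}\ax_k$ with $\cH_k^m$. Let
$\la:\R^{\nu\times\nu}\ax\to\R$ be a linear functional which is
\df{symmetric}, meaning $\la(a^*)=\la(a)$, and suppose $\la(f^*f)>0$ for
all nonzero $f\in\cH_k$. The formulas
\begin{equation}\label{eq:gns}
 \langle f_1,f_2\rangle=\la(f_2^*f_1),\qquad
 \langle X^{(k)}_jf_1,f_2\rangle=\la(f_2^*x_jf_1)
\end{equation}
have symmetric bilinear forms on the right. So they define an inner
product on $\cH_k$ and a tuple $X^{(k)}$ of symmetric operators on
$\cH_k$. The right-hand sides do not involve $k$. Hence, for
$0\le e\le k$, the tuple $X^{(e)}$ is the compression of $X^{(k)}$ to
$\cH_e$.

\begin{lem}\label{lem:gns}
If $0\le e\le k$ and $r\in\R^{m\times m}\ax$ has degree at most
$2(k-e)+1$, then
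\[
 \langle r(X^{(k)})h,h\rangle=\la(h^*rh)\quad\text{for all }h\in\cH_e^m .
\]
\end{lem}

\begin{proof}
Write $X=X^{(k)}$. By linearity it suffices to show
$\langle w(X)f_1,f_2\rangle=\la(f_2^*wf_1)$ for $f_1,f_2\in\cH_e$ and
words $w$ with $|w|\le2(k-e)+1$. For the empty word this is
\eqref{eq:gns}. Otherwise write $w=v^*x_ju$ with $|u|,|v|\le k-e$. By
\eqref{eq:gns}, $X_if=x_if$ for all $i$ and all $f\in\cH_{k-1}$. Hence
$u(X)f_1=uf_1$ and $v(X)f_2=vf_2$, and
\[
 \langle w(X)f_1,f_2\rangle=\langle X_j(uf_1),vf_2\rangle
 =\la(f_2^*v^*x_juf_1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Strict separation}

\begin{lem}\label{lem:sep}
Let $q\in\R^{\ell\times\ell}\ax$ and $p\in\R^{\nu\times\nu}\ax$ be
symmetric, with $q$ monic. If $p\notin M^\nu_{\alpha,\beta}(q)$, then
there is a symmetric linear functional $\la$ on $\R^{\nu\times\nu}\ax$
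such that
\[
 \la(p)<0,\qquad \la(f^*f)>0,\qquad \la(h^*qh)>0
\]
for all nonzero $f\in\R^{1\times\nu}\ax_\alpha$ and all nonzero
$h\in\R^{\ell\times\nu}\ax_\beta$.
\end{lem}

\begin{proof}
Give each space of matrix polynomials the inner product
$(a\,|\,b)=\sum_w\tr(a_w^*b_w)$. Let $C$ be the convex hull of $-p$ and
all the $f^*f$ and $h^*qh$, where $f$ and $h$ run over the unit spheres of
$\R^{1\times\nu}\ax_\alpha$ and $\R^{\ell\times\nu}\ax_\beta$. As the
convex hull of a compact set in a finite-dimensional space, $C$ is
compact.

Suppose $0\in C$. Absorbing the convex weights into the $f$'s and $h$'s
gives
\begin{equation}\label{eq:zero}
 tp=\sum_if_i^*f_i+\sum_jh_j^*qh_j ,
\end{equation}
where $t\ge0$ and not all of $t,f_i,h_j$ are zero. Since
$p\notin M^\nu_{\alpha,\beta}(q)$, we have $t=0$. Let $w$ be a shortest
word occurring in any of the $f_i,h_j$. If words $u,c,v$ satisfy
$u^*cv=w^*w$ and $|u|,|v|\ge|w|$, then $c$ is empty and $u=v=w$. Because
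$q(0)=I$, the coefficient of $w^*w$ on the right of \eqref{eq:zero} is
therefore
\[
 \sum_i\big((f_i)_w\big)^*(f_i)_w+\sum_j\big((h_j)_w\big)^*(h_j)_w .
\]
This matrix has positive trace, contradicting $t=0$.

So the point $z$ of least norm in $C$ is nonzero, and $\la(a)=(a\,|\,z)$
is strictly positive on $C$. This gives the three inequalities. All
elements of $C$ are symmetric, so $\la(a^*)=(a\,|\,z^*)=\la(a)$.
\end{proof}

\subsection{Linear and concave constraints}\label{subsec:proof}
Put $k=d+1$ in case (1) and $k=d$ in case (2). In both cases
$\deg(q)\le2(k-d)+1$; in case (1) this follows from Lemma \ref{lem:two}.

Suppose $p\notin M^\nu_{k,d}(q)$. Take $\la$ from Lemma \ref{lem:sep}, and
form $X^{(k)}$ and its compression $X=X^{(d)}$ as in Subsection
\ref{subsec:gns}. For every nonzero $h\in\cH_d^\ell$, Lemma
\ref{lem:jensen} and Lemma \ref{lem:gns} with $e=d$ give
\[
 \langle q(X)h,h\rangle\ge\langle q(X^{(k)})h,h\rangle=\la(h^*qh)>0 .
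\]
(In case (2) the first step is trivial, as $X=X^{(k)}$.) Thus
$X\in\ps_q$. Now let $\gamma\in\cH_0^\nu$ be the constant polynomial
$I_\nu$. Since $\deg(p)\le2d+1$, Lemma \ref{lem:gns} applied to $X^{(d)}$
with $e=0$ gives
\[
 \langle p(X)\gamma,\gamma\rangle=\la(p)<0 .
\]
So $p$ is not positive semidefinite on $\ps_q$. This proves (1) and (2).
\qed

\subsection{Bounded LMI domains}\label{subsec:bounded}
Let $q=I-\sum_jA_jx_j$ with $\ps_q$ bounded. We claim that
\begin{equation}\label{eq:one}
 1=\sum_sv_s^*qv_s\quad\text{for finitely many vectors }v_s\in\R^\ell
\end{equation}
(compare \cite[Proposition 4.2]{HKM}). If not, apply Lemma \ref{lem:sep}
with $\nu=1$, $p=1$, $\alpha=-1$ and $\beta=0$, and put $\xi_j=\la(x_j)$.
Then $\la(1)<0$ and $\la(1)I-\sum_j\xi_jA_j\succ0$, so
$-\sum_j\xi_jA_j\succ0$. Hence $\xi\ne0$ and $t\xi\in\ps_q$ for all
$t\ge0$, contrary to boundedness.

By \eqref{eq:one}, every row $f$ satisfies
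\begin{equation}\label{eq:absorb}
 f^*f=\sum_s(v_sf)^*q\,(v_sf).
\end{equation}
Thus $M^\nu_{d,d}(q)=\mathring M^\nu_d(q)$, and (3) follows from (2).
\qed

\begin{rem}
The tuple $X$ of Subsection \ref{subsec:proof} has size
$\nu(1+g+\dots+g^d)$ and satisfies $q(X)\succ0$. It is therefore enough to
test $p$ at such tuples.
\end{rem}

\begin{rem}
Lemma \ref{lem:sep} is a theorem of the alternative of Gordan's type, and
that device is not new in this subject. The convex hull of the image of a
sphere is used for constant vectors in \cite[Proposition 4.2]{HKM}, and
Nelson \cite[\S5]{Nel} constructs positive functionals from a theorem of
the alternative. The gain here comes from applying it to $-p$ and all the
generators of the module at once, where its hypothesis is checked by
reading off one coefficient. This replaces both the closedness of the
module \cite[Proposition 3.1]{HKM} and the auxiliary positive functional
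\cite[Lemma 3.2]{HKM}, along with the evaluation norms and the facts on
polynomial identities behind them. Definition \eqref{eq:gns} uses no
squares of degree $2k+2$, so the degree reduction \cite[Lemma 2.3]{HKM} is
not needed. Finally, Lemmas \ref{lem:jensen} and \ref{lem:two} replace the
structure theorem and the linearization \cite[Proposition 2.1 and Lemma
2.2]{HKM}, as well as the results of \cite{HM0,McC} quoted there.
\end{rem}

\section{Application: certificates without unweighted squares}
\label{sec:app}

We return to the clause refuted by Example \ref{ex:false}. For concave
$q$, the hypothesis that should replace boundedness is \eqref{eq:one}.
When it fails, raising the degrees does not help.

\begin{prop}
For a monic concave $q\in\R^{\ell\times\ell}\ax$ the following are
equivalent.
\begin{enumerate}[\rm(i)]
\item For all $\nu$ and $d$, a symmetric $p\in\R^{\nu\times\nu}\ax_{2d+1}$
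is positive semidefinite on $\ps_q$ if and only if
$p\in\mathring M^\nu_{d+1}(q)$.
\item $1\in\mathring M^1_k(q)$ for some $k$.
\item Condition \eqref{eq:one} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{thm:main}(1) and \eqref{eq:absorb} show that (iii) implies
(i). Taking $p=1$ shows that (i) implies (ii).

Assume (ii). By Lemma \ref{lem:two},
\[
 q=I-\sum_jA_jx_j-\sum_{i,j}B_{ij}x_ix_j,\qquad B_{ij}^*=B_{ji}.
\]
Let $e_0,\dots,e_g$ be the standard basis of $\R^{g+1}$ and put
$Y_j=e_0e_j^*+e_je_0^*$. The compressions of $Y_j$ and $Y_iY_j$ to
$e_0^\perp$ are $0$ and $e_ie_j^*$. So Lemma \ref{lem:jensen} says that
the block matrix $B=(B_{ij})$ is positive semidefinite.

Write $1=\sum_sh_s^*qh_s$ with $h_s=\sum_wh_{s,w}w$ and
$h_{s,w}\in\R^\ell$, and let $k$ be the largest degree of an $h_s$. For
each word $w$ of length $k$, comparing coefficients of $w^*x_jx_jw$ gives
$\sum_sh_{s,w}^*B_{jj}h_{s,w}=0$. As $B\succeq0$, it follows that
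\begin{equation}\label{eq:kill}
 B_{ij}h_{s,w}=0\quad\text{and}\quad h_{s,w}^*B_{ij}=0
 \qquad\text{for all $i,j,s$ and $|w|=k$.}
\end{equation}
Next compare coefficients of $w^*x_jw$. This word has length $2k+1$, so
any contribution from the quadratic part of $q$ involves some $h_{s,u}$
with $|u|=k$, and vanishes by \eqref{eq:kill}. What remains is
$\sum_sh_{s,w}^*A_jh_{s,w}=0$. Together with \eqref{eq:kill}, this yields
\[
 \sum_sh_{s,w}^*\,q\,h_{s,w}=\sum_s\|h_{s,w}\|^2 .
\]
The right side is positive for some $w$ of length $k$, and rescaling gives
\eqref{eq:one}.
\end{proof}

\end{document}
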